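\documentclass[a4paper,english]{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Polynomial-Size Acute Triangulations of Polyhedral Surfaces}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Burago and Zalgaller proved in 1960 that the faces of any polyhedral surface can be cut into acute triangles that match along the edges. The known bounds on the number of triangles depend on the geometry of the surface, except in the plane.

We show that $O(n^3)$ acute triangles suffice for every polyhedral surface in $\R^d$ with $n$ triangular faces, whatever its genus and the shape of its faces.

For surfaces glued abstractly from triangles, called \emph{portalgons}, no bound in $n$ alone exists. The missing parameter is the \emph{happiness} $h$: the largest number of visits of a shortest path to one triangle. We prove that $O(n^3h^2)$ acute triangles always suffice, that $\Omega(h)$ are always needed, and that the upper bound is tight in the worst case.
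\end{abstract}

\section{Introduction}

A \emph{refinement} of a triangulated surface cuts every face into triangles, in such a way that two faces sharing an edge use the same points of that edge. It is \emph{acute} if all its angles are less than $\pi/2$, and \emph{nonobtuse} if they are at most $\pi/2$. A nonobtuse refinement keeps the shape of a mesh and makes all cotangent weights of its discrete Laplacian nonnegative. Acute refinements always exist~\cite{BZ}. The difficulty is that a point placed on an edge for one face may force new points in the next face, and so on around the surface.

We study the \emph{size} of such refinements. For a triangulation in the plane, Bishop~\cite{Bishop} proved a polynomial bound. To our knowledge it has remained open whether polyhedral surfaces in $\R^3$ admit a polynomial bound, or any bound that depends only on the number of faces. Our results are:
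\begin{itemize}
\item Every polyhedral surface in $\R^d$ with $n$ triangular faces has an acute refinement with $O(n^3)$ triangles (Corollary~\ref{cor:mesh}). The surface may have any genus, may have boundary, and need not be orientable.
\item More generally, every portalgon with $n$ triangles and happiness $h$ has an acute refinement with $O(n^3h^2)$ triangles (Theorem~\ref{thm:upper}).
\item Every nonobtuse refinement of such a portalgon has $\Omega(n+h)$ triangles (Proposition~\ref{prop:every}). So, on every input, the optimal size is polynomially related to $n+h$.
\item Some portalgons with $O(n)$ triangles and happiness $O(h)$ require $\Omega(n^3h^2)$ nonobtuse triangles (Theorem~\ref{thm:lower}).
\end{itemize}
The last examples are not embedded with flat faces. For surfaces in $\R^d$ we do not determine the optimal exponent, which lies between $2$ and $3$.

\subsection{Comparison to related work}

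The theorem of Burago and Zalgaller~\cite{BZ} was reproved by Saraf~\cite{Saraf} and by Maehara~\cite{Maehara11}; see~\cite{Zamfirescu} for a survey. The sizes of these refinements depend on angles and length ratios of the input. Maehara's construction is still used with this dependence in recent algorithmic work~\cite{Diameter}. Geometric parameters also enter the constructions for the weaker goal of refining a mesh until it is Delaunay~\cite{DZM,LXFH}. Nonobtuse triangulations are Delaunay, so our bound removes those parameters too.

More is known in the plane. A polygon has a nonobtuse triangulation of linear size~\cite{BMR}. Refining a given triangulation may require $\Omega(n^2)$ triangles~\cite{BE}, and $O(n^{5/2})$ suffice~\cite{Bishop}. We take our framework from Bishop's proof. He reduces the problem to an empty-disk condition on the edges, propagates points along circular arcs around the corners, and bends the resulting paths until they merge or close up. His bound on the length of these paths uses the topology and geometry of the plane, and this is the part that has to be replaced.

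The replacement comes from L\"offler, Ophelders, Silveira, and Staals~\cite{LOSS}. They introduced portalgons and happiness in order to compute shortest paths. They showed how a cylinder glued with a shift makes happiness unbounded, and proved that intrinsic Delaunay triangulations have constant happiness. Dubois~\cite{Dubois} later computed such triangulations efficiently. They do not retain the input edges, and their triangles may be obtuse. We show that happiness also governs refinement. Comparing a propagation path with a shortest path forces it either to be long or to wind around an annulus with a small shift (Section~\ref{sec:tubes}). In both cases it can be stopped (Section~\ref{sec:existence}). The lower bounds follow in Section~\ref{sec:lower}.

\section{Definitions and observations}
\label{sec:defs}

\subparagraph{Portalgons.}
In this paper a \emph{portalgon} $\P$ consists of $n$ Euclidean triangles, its \emph{fragments}, with some pairs of distinct sides of equal length glued isometrically. Each side is glued at most once. We call the resulting surface $\Sigma$, and assume that it is connected. An \emph{edge} is a glued pair of sides or an unglued side.

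\subparagraph{Happiness.}
A \emph{visit} of a path to a fragment is a connected component of the part of the path in that fragment, viewed as a triangle before gluing. Following~\cite{LOSS}, $\P$ is \emph{$h$-happy} if no shortest path of $\Sigma$ visits a fragment more than $h$ times. Its \emph{happiness} is the least such $h$. From now on $\P$ is $h$-happy and
\[
K=nh .
\]
Thus a shortest path makes at most $K$ visits in total.

\begin{observation}\label{obs:mesh}
A polyhedral surface in $\R^d$ with triangular faces is a $1$-happy portalgon.
\end{observation}
\begin{proof}
The segment between two points of a face is their unique shortest connection even in $\R^d$. A shortest path through both points therefore contains it.
\end{proof}

\subparagraph{Sectors.}
The incircle of a fragment touches its sides in three points, the \emph{cusps}. The two cusps next to a corner have the same distance $t$ from it. The three disks with these centers and radii have disjoint interiors and cover the boundary of the fragment. Each disk meets the fragment in a \emph{sector}, which has two straight \emph{sides}. The \emph{radius} of a point in a sector is its distance from the corner. For a sector of angle $\theta$ we put
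\[
\kappa=2\sin(\theta/2),\qquad \ell(r)=\kappa r .
\]
So $\ell(r)$ is the distance between the points of radius $r$ on the two sides, and $\kappa\le\theta\le\pi\kappa/2$.

\subparagraph{Marks.}
We will choose a finite set of points on the edges, called \emph{marks}, that includes all corners and cusps. A mark of radius $c$ on one side of a sector is \emph{safe} in that sector if the other side has marks of radii $a\le c\le b$, its \emph{witnesses}, with
\begin{equation}\label{eq:safe}
(c-a)(b-c)\le \tfrac12\,\ell(c)\bigl(\ell(a)+\ell(b)\bigr).
\end{equation}
This is equivalent to $c^2-c(a+b)\cos\theta+ab\ge0$. It says that the mark avoids the open disk whose diameter joins the witnesses. Adding marks never destroys safety. Two marks of equal radius on opposite sides are safe. In particular, the corners and cusps of a fragment are safe in its sectors.

We use the following version of the disk-packing theorem of Bern, Mitchell, and Ruppert~\cite{BMR}.

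\begin{lemma}[Bishop~\cite{Bishop}]\label{lem:bishop}
Let $X$ be a finite subset of the boundary of a triangle that contains its corners and cusps. Suppose that, for any two consecutive points of $X$, the open disk with their segment as diameter contains no point of $X$. Then the triangle has a nonobtuse triangulation of size $O(|X|)$ whose boundary vertices are exactly the points of $X$ and the midpoints between consecutive points of $X$.
\end{lemma}

\begin{corollary}\label{cor:safe}
If there are $m$ marks, each safe in every sector containing it, then $\P$ has a nonobtuse refinement with $O(m)$ triangles.
\end{corollary}
\begin{proof}
Two consecutive marks of a fragment lie on one side of a sector, say at radii $a<b$. Their open diametral disk $D$ lies in the open disk defining the sector. Hence it can only contain marks from the other side of that sector. A mark there with radius outside $(a,b)$ satisfies~\eqref{eq:safe} trivially, so it avoids $D$. For a mark with radius in $(a,b)$, the disk of its witnesses contains $D$, so it avoids $D$ too. Now apply Lemma~\ref{lem:bishop} to every fragment. The triangulations agree along the edges.
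\end{proof}

\subparagraph{Leaves and loose ends.}
A \emph{directed sector} is a sector with one side chosen as its entrance. There are $6n$ of them. A \emph{step} crosses a directed sector at a constant radius $r\in(0,t)$, and we call $\ell(r)$ its \emph{length}. A \emph{leaf} is a sequence of steps, each starting across the edge from where the previous one ended. A leaf extends uniquely in both directions until it reaches the boundary of $\Sigma$ or a cusp of the fragment it is about to enter.

A \emph{loose end} is a mark, together with a side of a sector containing it, for which we have not yet ensured safety. Marking the other end of the step that starts there makes both marks safe in that sector. This moves the loose end along its leaf. It disappears when it reaches the boundary or an existing mark. To make this happen, we sometimes \emph{bend} a step, by placing the next mark at a slightly different radius.

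\begin{lemma}\label{lem:bend}
Let $y=\pm r+\mathrm{const}$ be a coordinate on a sector whose range contains $[0,u]$, and regard $\ell$ as a function of $y$. Two marks on opposite sides, with coordinates $y<y'$ in $[0,u]$, are both safe in each of the following cases.
\begin{enumerate}
\item[(i)] $y'-y\le\kappa^2r/2$, where $r$ is the smaller of their radii.
\item[(ii)] Both sides have marks at $0$ and $u$, and $y'-y\le\ell(y)\ell(y')/(2u)$.
\item[(iii)] Both sides have marks at $z$ and $u$, where $0<z\le y$, and on each side any two consecutive marks $a<b$ in $[z,u]$ satisfy $1/a-1/b\le\eps$. Moreover, $y'-y\le\beta^2/(2\eps)$ for some $\beta\ge0$ with $\ell(s)\ge\beta s$ on $[0,u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), let $r<r'$ be the radii. The first mark has witnesses $0,r'$, since $r(r'-r)\le\kappa^2rr'/2$. The second has witnesses $r,t$, since $(r'-r)(t-r')\le\kappa^2r't/2$.

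Inequality~\eqref{eq:safe} has the same form in the coordinate $y$. For~(ii), take witnesses $0,y'$ for $y$ and witnesses $y,u$ for $y'$. Both times the left side is at most $u(y'-y)$ and the right side is at least $\ell(y)\ell(y')/2$.

For~(iii), let $a\le y$ be the nearest such mark on the side of $y'$, and let $b\ge y'$ be the nearest such mark on the side of $y$. Then $y-a\le\eps ay\le\eps yy'$ and $b-y'\le\eps y'b$. Therefore
\[
(y-a)(y'-y)\le\tfrac12\ell(y)\ell(y'),\qquad (y'-y)(b-y')\le\tfrac12\ell(y')\ell(b).\qedhere
\]
\end{proof}

\section{Tubes in happy portalgons}
\label{sec:tubes}

In this section we group leaves into tubes, and use shortest paths to restrict the shape of a tube. We fix
\[
C=10^7,\qquad M=CK^2 .
\]

\subsection{Basic tubes}

A \emph{tube} is a sequence $\sigma_1,\dots,\sigma_m$ of directed sectors that some leaf follows. We write $e_0,\dots,e_m$ for the edges that it meets, in order. Sectors and edges may repeat. The radii of two consecutive steps are related by a map $r\mapsto\pm r+\mathrm{const}$ that depends only on the two directed sectors. So the leaves following the tube are parametrized by a coordinate $x$ in a maximal open interval $(0,w)$, and step $i$ has radius $r_i(x)=\pm x+\mathrm{const}$. Its length $\ell_i(x)=\kappa_ir_i(x)$ is affine and nonnegative on $[0,w]$.

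To \emph{mark the leaf} $x\in[0,w]$ is to mark the point with coordinate $x$ on each $e_i$. This creates at most two loose ends, also when $x$ is $0$ or $w$.

\begin{lemma}\label{lem:basic}
There is a set of at most $12n$ tubes with $M$ steps each, the \emph{basic tubes}, such that every leaf with $2M$ steps runs through one of them, forwards or backwards.
\end{lemma}
\begin{proof}
Fix a directed sector and one of its extreme radii $0$ and $t$. At most one tube with $M$ steps is followed by all leaves that start in this sector sufficiently close to this radius. These are the basic tubes.

Given a leaf with $2M$ steps, consider its own tube. By maximality of $(0,w)$, some radius $r_j(0)$ is extreme. Either steps $j,\dots,j+M-1$ or steps $j,j-1,\dots,j-M+1$ all exist. They form a basic tube.
\end{proof}

\subsection{Short tubes are periodic}

A tube has \emph{period} $N$ and \emph{shift} $\delta$ if $\sigma_{i+N}=\sigma_i$ and $r_{i+N}(x)=r_i(x+\delta)$ whenever both indices exist.

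\begin{observation}\label{obs:period}
Suppose that step $i$ of one leaf of a tube coincides with step $j>i$ of a leaf of the same tube. If $r_i$ and $r_j$ have the same slope, the tube has period $j-i$. Otherwise it has period $2(j-i)$ and shift $0$.
\end{observation}
\begin{proof}
Leaves extend uniquely, so $\sigma_{s+j-i}=\sigma_s$ for all $s$. Consequently $r_{s+j-i}=r_s\circ g$ for an isometry $g$ of $\R$ that does not depend on $s$. Either $g$ is a translation, or it is a reflection and $g\circ g$ is the identity.
\end{proof}

The \emph{strip} of a tube is obtained by taking a separate copy of the part $0\le x\le w$ of each $\sigma_i$, and gluing consecutive copies. Its interior maps to $\Sigma$ by a local isometry that avoids the vertices. Thus a path of $\Sigma$ can be traced in the strip until it reaches the boundary of the strip. The coordinate $x$ is $1$-Lipschitz there. A traced shortest path is straight, so it never leaves a sector through the side by which it entered. It therefore passes through consecutive sectors, and through at most $K$ of them.

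\begin{lemma}\label{lem:short}
If some $4K$ consecutive steps of a tube satisfy $\sum_i\ell_i(w/2)<w/2$, then the tube has a period $N\le6K$.
\end{lemma}
\begin{proof}
Number these steps $1,\dots,4K$, and put $k=2K+2$. Let $p$ and $q$ be the points of the leaf $w/2$ on $e_{K+1}$ and $e_k$. Their distance in $\Sigma$ is less than $w/2$. Trace a shortest path from $p$ to $q$ in the strip. It cannot reach $x=0$ or $x=w$, and it passes through at most $K$ sectors. So it ends on some $e_j$ with $1\le j<k$. Hence $q$ also lies on $e_j$, on some leaf of the tube.

Only two steps end at $q$: step $j$ of that leaf, and the reverse of its step $j+1$. Step $k$ of the leaf $w/2$ is one of them. In the first case Observation~\ref{obs:period} gives a period of at most $2(2K+1)\le6K$.

In the second case, uniqueness of extension shows that $\sigma_{j+1},\dots,\sigma_k$ is its own reverse. If it has odd length, its middle sector is its own reverse, which is impossible. If it has even length, its middle two sectors are reverses of each other. Then a side of a fragment is glued to itself, which is also impossible.
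\end{proof}

\subsection{Bounding the shift}

Consider a tube with $M$ steps, period $N\le M/10$, and shift $\delta$. It makes $J=\lfloor M/N\rfloor\ge10$ full turns. In turn $j\in\{0,\dots,J-1\}$, the leaf $x$ follows $\sigma_1,\dots,\sigma_N$ at coordinate $x+j\delta$. The \emph{ring} of the tube consists of these $N$ sectors, with the coordinate ranging over the convex hull of the intervals $[0,w]+j\delta$. All radii stay within their sectors, since they are affine. We translate this range to $[0,u]$ and call the new coordinate $y$. Two properties will be used.
\begin{enumerate}
\item[(R1)] The point with coordinate $y$ on $e_N$ is the point with coordinate $y+\delta$ on $e_0$.
\item[(R2)] Every leaf of the tube makes a full turn at a coordinate in $[J|\delta|/3,\;u-J|\delta|/3]$.
\end{enumerate}
For~(R2), take turn $\lfloor(J-1)/2\rfloor$.

If the shift were large, a shortest path could be shortened by winding once more around the ring. The next lemma makes this precise.

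\begin{lemma}\label{lem:shift}
Let $I\subseteq[0,u]$ be an interval of length $W>0$. Put $\lambda=\sum_{i=1}^N\max_I\ell_i$ and $k=K/N+2$. If $W\ge8k|\delta|$, then $|\delta|W\le80k\lambda^2$.
\end{lemma}
\begin{proof}
Glue copies of the strip of the ring into a doubly infinite chain, using~(R1). Each copy has its own coordinate, which jumps by $\pm\delta$ between copies. Take a point in the interior of a sector whose coordinate is the midpoint $y_0$ of $I$. Trace a shortest path from it to a vertex of $\Sigma$, until for the first time $|y-y_0|\ge W/4$. This happens, because the path ends at a vertex.

The traced path passes through at most $K$ consecutive sectors. So it has at most $k$ pieces, each within one copy. The jumps account for at most $k|\delta|\le W/8$ of the change in $y$. Hence some piece, say from $p$ to $q$, changes $y$ by an amount $D\ge W/(8k)\ge|\delta|$. This piece is a shortest path, and its length is at least $D$.

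Extend the coordinate of its copy continuously to the two neighboring copies. The point $q$ of $\Sigma$ appears in both, with its coordinate changed by $\delta$ in one and by $-\delta$ in the other. Choose the appearance $q'$ whose coordinate differs from that of $p$ by $D-|\delta|$.

We go from $p$ to $q'$ through at most $2N$ sectors, changing the extended coordinate monotonically. The coordinate of each copy stays within $W/4+|\delta|<W/2$ of $y_0$, and hence in $I$. Every circular arc of sector $i$ with coordinate in $I$ has length at most $s_i=(\pi/2)\max_I\ell_i$. Split the change $D-|\delta|$ into parts $d_i$ proportional to the $s_i$. Within each sector, let radius and angle vary linearly. The resulting path has length at most
\[
\sum_i\sqrt{d_i^2+s_i^2}=\sqrt{(D-|\delta|)^2+\Bigl(\sum_is_i\Bigr)^2}\le\sqrt{(D-|\delta|)^2+\pi^2\lambda^2}.
\]
This must be at least $D$. So $|\delta|D\le|\delta|(2D-|\delta|)\le\pi^2\lambda^2$, and the lemma follows from $W\le8kD$.
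\end{proof}

\section{Existence of small acute refinements}
\label{sec:existence}

We first equip every basic tube with marks that let us stop any loose end entering it. This gives a nonobtuse refinement, which we then make acute.

\subsection{Stopping loose ends}

A tube with $M$ steps is \emph{prepared} if any loose end whose leaf is about to run through it, in either direction, can be removed by adding at most $M$ marks and creating no new loose end. A prepared tube stays prepared when marks are added.

In a ring, we can remove a loose end by \emph{closing} its leaf. Suppose that it is on $e_0$ at coordinate $y$. Suppose also that step $i$ can safely be bent by up to $\tau_i$ as long as the coordinate stays within $|\delta|$ of $y$, and that $\sum_{i=1}^N\tau_i\ge|\delta|$. Then we change the coordinate monotonically to $y-\delta$ during one turn. By~(R1) we arrive at the mark where the turn began. In the opposite direction we change it to $y+\delta$ instead.

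\begin{lemma}\label{lem:wind}
A tube with $M$ steps and period $N\le6K$ can be prepared by adding $O(K^2)$ marks, with at most eight new loose ends.
\end{lemma}
\begin{proof}
If $\delta=0$, every leaf closes without bending. So assume $\delta\ne0$, and pass to the ring. Write
\[
\ell_i(y)=\alpha_i(u-y)+\beta_iy\quad\text{with }\alpha_i,\beta_i\ge0,\qquad A=\sum_{i=1}^N\alpha_i,\qquad B=\sum_{i=1}^N\beta_i .
\]
Let $Z$ be the set of $y$ in the interval of~(R2) with $By\ge A(u-y)$. We show how to close all leaves with coordinate in $Z$, at the cost of four loose ends. The rest of that interval is treated in the same way after replacing $y$ by $u-y$.

Assume that $Z$ is not empty, and put
\[
z=\min Z,\qquad W=\min\{z,u-z\},\qquad m=2\cdot10^5K,\qquad \eps=\frac{W}{mz^2}.
\]
Since $J\ge M/(2N)\ge CK/12$, we have $W\ge J|\delta|/3\ge m|\delta|$. Also $k=K/N+2$ satisfies $8k\le m$ and $Nk\le13K$. So Lemma~\ref{lem:shift} applies to $I=[z,z+W]$, where $\lambda\le A(u-z)+2Bz\le3Bz$. It gives $|\delta|W\le720kB^2z^2$. By the Cauchy--Schwarz inequality,
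\begin{equation}\label{eq:budget}
\sum_{i=1}^N\frac{\beta_i^2}{18\eps}\ \ge\ \frac{mB^2z^2}{18NW}\ \ge\ \frac{m|\delta|}{12960\,Nk}\ \ge\ |\delta| .
\end{equation}

Mark the leaves $z-|\delta|$ and $u$ of the ring. Call $y\in[z,u-|\delta|]$ an \emph{anchor} if $1/z-1/y$ is an integer multiple of $\eps$. Since $1/z-1/u\le W/z^2$, there are at most $m+1$ anchors. From each anchor on $e_0$, mark a closed turn in which step $i$ is bent by at most $\beta_i^2/(18\eps)$. This is possible by~\eqref{eq:budget}. Altogether we have added $O(mN)=O(K^2)$ marks.

It remains to show that these bends are safe. All coordinates involved are at least $z/2$. Moving one by at most $|\delta|$ therefore changes its reciprocal by at most $4|\delta|/z^2\le4\eps$. The reciprocals of consecutive anchors differ by $\eps$. The first anchor is within $4\eps$ of $z-|\delta|$ in this sense, and the last is within $5\eps$ of $u$. Each closed turn stays within $|\delta|$ of its anchor. Hence, on every $e_i$, the reciprocals of consecutive marks in $[z-|\delta|,u]$ differ by at most $9\eps$.

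By Lemma~\ref{lem:bend}(iii), every bend of step $i$ by at most $\beta_i^2/(18\eps)$ within this range is safe. So the closed turns have no loose ends. By~\eqref{eq:budget}, any later leaf with coordinate in $Z$ can be closed in the same way.
\end{proof}

\begin{lemma}\label{lem:long}
A tube with $M$ steps and no period $N\le6K$ can be prepared by adding $O(K^2)$ marks, with at most four new loose ends.
\end{lemma}
\begin{proof}
Let $L(x)=\sum_{i=1}^M\ell_i(x)$, and orient the coordinate so that $L(0)\le L(w)$. Split the steps into $CK/4$ blocks of $4K$. By Lemma~\ref{lem:short}, each block contributes at least $w/2$ to $L(w/2)$. Thus
\[
L(w)\ge L(w/2)\ge CKw/8 .
\]
We distinguish two cases.

\emph{Case 1: $L(0)\ge L(w)/6$.} Mark the leaves $0$ and $w$. For $x\le w/2$ we have $\ell_i(x)\ge\ell_i(0)/2$. By Lemma~\ref{lem:bend}(ii), in this half of the tube step $i$ can be bent by $\ell_i(0)^2/(8w)$. These amounts add up to at least
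\[
\frac{L(0)^2}{8wM}\ge\frac{Cw}{8\cdot48^2}\ge\frac w2 .
\]
So a loose end entering at $x\le w/2$ can be bent until it reaches a mark of the leaf $0$. Since $L(w)\ge L(0)$, one entering at $x\ge w/2$ can likewise be bent to the leaf $w$.

\emph{Case 2: $L(0)<L(w)/6$.} We show that the tube is prepared already. Let $G$ be the set of steps with $r_i(0)<w/2$. Every other step has $\ell_i(w)\le3\ell_i(0)$, so the steps in $G$ contribute at least half of $L(w)$. For $i\in G$ the radius is increasing, because $r_i(w)\ge0$, and $r_i(w)<3w/2$. Hence
\[
\sum_{i\in G}\kappa_i\ge\frac{L(w)}{3w}\ge\frac{CK}{24}.
\]
The sum of $\kappa$ over all $6n$ directed sectors of $\P$ is at most $2\pi n\le2\pi K$. So some directed sector occurs at least eleven times in $G$, and two occurrences $i<j$ have $j-i\le M/10$. They satisfy $r_j(x)=r_i(x+\delta)$ with $|\delta|<w/2$. Applying Observation~\ref{obs:period} to the leaves $w/2+\delta$ and $w/2$, we find that the tube has period $N=j-i$ and shift $\delta$.

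Let $G'$ be the set of steps of the ring with increasing radius. The tube is covered by $J+1\le2J$ turns, so $\sum_{i\in G'}\kappa_i\ge CK/(48J)$. Since $JN\le M$, we get
\[
\sum_{i\in G'}\kappa_i^2\ge\frac{C^2K^2}{48^2J^2N}\ge\frac{C}{48^2J}.
\]
Within $|\delta|$ of the interval in~(R2), every step in $G'$ has radius at least $y\ge J|\delta|/3-|\delta|\ge J|\delta|/5$. Lemma~\ref{lem:bend}(i) then allows a total bend of at least $C|\delta|/(10\cdot48^2)\ge|\delta|$ in one turn. So every leaf can be closed.
\end{proof}

\begin{lemma}\label{lem:nonobtuse}
$\P$ has a nonobtuse refinement with $O(nK^2)$ triangles.
\end{lemma}
\begin{proof}
Mark all corners and cusps. This creates at most $3n$ loose ends, since a cusp may be unsafe in the fragment across its edge. Prepare all basic tubes using Lemmas~\ref{lem:wind} and~\ref{lem:long}. We now have $O(nK^2)$ marks and $O(n)$ loose ends.

Treat the loose ends one at a time. If the leaf of a loose end reaches the boundary or a cusp within $2M$ steps, move the loose end there, and it disappears. Otherwise Lemma~\ref{lem:basic} provides a basic tube within these steps. Move the loose end to the entrance of that tube, and remove it. Either way we add $O(M)$ marks and no loose end. In the end all $O(nK^2)$ marks are safe, and Corollary~\ref{cor:safe} applies.
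\end{proof}

\subsection{Making the triangles acute}

In the plane, Maehara~\cite{Maehara02} and Yuan~\cite{Yuan} turn nonobtuse triangulations into acute ones by subdividing and perturbing. We give an argument of this kind that keeps every edge in place, and hence works on any surface. It starts with a variant of the classical dissection of a square into eight acute triangles.

\begin{observation}\label{obs:rectangle}
A rectangle can be cut into $14$ acute triangles whose boundary vertices are its corners and the midpoints of its sides. So can every quadrilateral sufficiently close to it.
\end{observation}
\begin{proof}
Scale the rectangle to $[-a,a]\times[0,4]$ with $a\ge2$. For small $\gamma>0$, add the points $p_\pm=(\pm2\gamma,1)$, $q_-=(-\gamma,3)$, and $q_+=(3\gamma,3)$. Join $p_\pm$ to $(0,0)$, $(\pm a,0)$, and $(\pm a,2)$. Join $q_\pm$ to $(0,4)$, $(\pm a,4)$, and $(\pm a,2)$. Finally, draw $p_-p_+$, $q_-q_+$, $p_-q_-$, $p_+q_+$, and $p_+q_-$.

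Six of the triangles tend, as $\gamma\to0$, to isosceles triangles with base $2$ and height $a$, which are acute. Each of the other eight has a horizontal base. Its apex projects to the interior of the base, at distance $O(\gamma)$ from an endpoint, and has height at least $1$. So these are acute for small $\gamma$ as well. Acuteness is an open condition, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:acute}
A portalgon with $m$ nonobtuse fragments has an acute refinement with at most $54m$ triangles.
\end{lemma}
\begin{proof}
Trisect every edge. Cut each acute fragment into nine similar triangles. Cut each right fragment, by lines parallel to its legs, into three rectangles and three right triangles along the hypotenuse. The middle triangle has its right angle at the only interior vertex. Move that vertex slightly towards the right-angled corner of the fragment. This makes the middle triangle acute.

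Next, move all trisection points towards the midpoints of their edges by a common amount $\eta>0$. Consider an acute corner of a right fragment, with angle $\theta$. The small triangle there had sides $s$ and $s\cos\theta$ at that corner. They are now $s+\eta$ and $s\cos\theta+\eta>(s+\eta)\cos\theta$, so its right angle has become acute.

Choose the first movement small enough, and then $\eta$ small enough. All triangles are now acute, and all quadrilaterals satisfy Observation~\ref{obs:rectangle}. Add the midpoint of every edge of this subdivision. Cut each triangle into four similar ones, and each quadrilateral into $14$ acute triangles. A fragment yields $36$ or $54$ triangles.
\end{proof}

Lemmas~\ref{lem:nonobtuse} and~\ref{lem:acute} give our main result. Observation~\ref{obs:mesh} specializes it to meshes.

\begin{theorem}\label{thm:upper}
Every $h$-happy portalgon with $n$ triangles has an acute refinement with $O(n^3h^2)$ triangles.
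\end{theorem}

\begin{corollary}\label{cor:mesh}
Every polyhedral surface in $\R^d$ with $n$ triangular faces has an acute refinement with $O(n^3)$ triangles. The implied constant is absolute.
\end{corollary}

\section{Lower bounds}
\label{sec:lower}

In this section we show that happiness cannot be left out of Theorem~\ref{thm:upper}, and that neither exponent can be lowered.

\subsection{A bound for every portalgon}

A triangulation is \emph{intrinsic Delaunay} if the two angles opposite each interior edge sum to at most $\pi$. Every such triangulation has happiness $O(1)$~\cite[Section~4]{LOSS}.

\begin{proposition}\label{prop:every}
Every nonobtuse refinement of a portalgon with $n$ triangles and happiness $h$ has $\Omega(n+h)$ triangles.
\end{proposition}
\begin{proof}
Let the refinement have $m\ge n$ triangles. It is intrinsic Delaunay, so a shortest path makes $O(m)$ visits to its triangles. Each visit to an original fragment contains at least one of these. Hence $h=O(m)$.
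\end{proof}

\subsection{A matching construction}

Let $n,h\ge2$, and put $K=nh$ and $H=nK^2$. Consider the flat torus $\R^2/\Gamma$, where $\Gamma$ is generated by $(K,1)$ and $(n,H)$. The vertical lines $x=i$, for integer $i$, project to $n$ closed geodesics of length $hH-1$. These cut the torus into $n$ annuli of width $1$. Place a vertex at $(i,0)$ for $0\le i<n$. Cut the first $n-1$ annuli along horizontal segments between these vertices, and the last along the segment from $(n-1,0)$ to $(n,H)$. This gives $n$ parallelograms, the first of which is a rectangle.

From that rectangle remove $n$ equilateral triangles of side $1/(100n)$, centered at the points $(\frac12,(j+\frac12)K^2)$ for $0\le j<n$. We call them \emph{holes}. Take a regular $2n$-gon of the same side length, the \emph{hub}, and glue every second side of it to a side of a different hole. Triangulate all pieces without adding vertices. The result is a portalgon $\P_{n,h}$ with $O(n)$ triangles.

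\begin{lemma}\label{lem:examplehappy}
$\P_{n,h}$ has happiness $O(h)$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the hub and the boundaries of the holes. Its diameter is less than $1/10$. Walking around the holes lengthens a shortest path of the torus by less than $1$. Every point of the torus has a lift in $[0,K]\times[0,H]$, and so lies within distance $O(K^2)$ of $Z$. Therefore all shortest paths have length $O(K^2)$.

Cut a shortest path at its first and last points in $Z$, if there are any. The middle part is too short to reach the outer boundary of the rectangle, or to travel between two holes within the rectangle. It does not leave the hub and return through the same side, since it could then be shortened. So it consists of at most one shortest path in the hub and two in the rectangle with holes. It visits each fragment $O(1)$ times.

Each remaining part lifts to a straight segment, with a displacement $(X,Y)$ of length $d=O(K^2)$. Its endpoints have distance at least $d-1$ on the torus. Hence both vectors $(X,Y)\pm(K,1)$ have length at least $d-1$. This gives $|KX+Y|=O(K^2)$, and so $|X|=O(K)$. The segment thus passes through each of the $n$ annuli $O(h)$ times. One passage has vertical extent $O(K^2)$, so it meets $O(1)$ lifts of the parallelogram. In each lift it visits each fragment at most once.
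\end{proof}

We need a standard property of nonobtuse triangulations.

\begin{observation}\label{obs:empty}
In a nonobtuse triangulation, let a straight path start in the interior of an edge $ab$. If its unfolding stays in the open disk with diameter $ab$, then the path meets no vertex.
\end{observation}
\begin{proof}
This is clear if the path runs along $ab$. Otherwise it enters a triangle $abc$. The angle at $c$ is nonobtuse, so the unfolded path lies in the open circumdisk of $abc$, and misses $c$. Suppose that it leaves through $ac$. The angle at $b$ is nonobtuse, so the part of the circumdisk beyond $ac$ lies in the disk with diameter $ac$. The claim follows by induction on the number of triangles crossed.
\end{proof}

\begin{lemma}\label{lem:gaps}
In a nonobtuse refinement of $\P_{n,h}$, every edge on the $n$ closed geodesics is shorter than $20K$.
\end{lemma}
\begin{proof}
Otherwise there is a vertex with lift $(i,a)$ such that the line $x=i$ has no vertex at heights in $(a,a+20K)$. We claim that, for $0\le j\le K$, the line $x=i+j$ has no vertex at heights in
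\[
I_j=\Bigl(a+\frac{j}{8K},\;a+20K-\frac{j}{8K}\Bigr).
\]
Suppose that this holds for some $j<K$, and write $I_j=(s,s')$. This interval lies within one edge of the refinement, and its length exceeds $16K$. Every $c\in I_{j+1}$ has $(c-s)(s'-c)>1$. So the point $(i+j+1,c)$ lies in the open diametral disk of that edge.

Choose two points of the interval, at distance $1$ from each other and with heights within $2$ of $c$. Holes are tiny, lie in the middle of their annulus, and are far apart. So at least one of the two points is joined to $(i+j+1,c)$ by a segment that misses all holes. By Observation~\ref{obs:empty}, $(i+j+1,c)$ is not a vertex. This proves the claim.

Now $a+1\in I_K$, so $(i+K,a+1)$ is not a vertex. But it is another lift of $(i,a)$, a contradiction.
\end{proof}

The closed geodesics have total length $n(hH-1)\ge KH/2$. By Lemma~\ref{lem:gaps} they contain at least $H/40=n^3h^2/40$ edges of any nonobtuse refinement. Together with Lemma~\ref{lem:examplehappy}, this proves the following theorem.

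\begin{theorem}\label{thm:lower}
For all $n,h\ge2$ there is a portalgon with $O(n)$ triangles and happiness $O(h)$ all of whose nonobtuse refinements have $\Omega(n^3h^2)$ triangles.
\end{theorem}

\end{document}
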